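\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat e}
\newcommand{\PP}{\mathsf P}
\newcommand{\CC}{\mathsf C}

\title[Quasi-uniformity of Stable Riesz Configurations]{Quasi-uniformity of Stable Riesz Configurations: A Local Theorem and a Global Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $s>d$, global minimizers of the weighted Riesz $s$-energy on a $d$-regular compact set are known to be quasi-uniform. We determine what remains of this theorem for local minimizers, which are the configurations that descent methods produce. On every smooth closed connected $d$-manifold and for every $s>d$, all stable configurations are locally quasi-uniform: their Voronoi cells have aspect ratio bounded independently of the number $N$ of points. The global statement, however, is false. On a flat two-dimensional torus and for every sufficiently large $s$, we construct local minimizers whose separation distance and mesh norm both miss the optimal order $N^{-1/2}$ by a power of $N$.
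\end{abstract}
\maketitle

\section{Introduction}

Let $A\subset\R^p$ be a smooth, compact, connected submanifold of dimension $d\ge1$ without boundary, and let $\omega_N=\{x_i\}_{i=1}^N\subset A$ consist of $N\ge2$ distinct points. To each point we attach its \emph{nearest neighbor distance} and the \emph{radius of its Voronoi cell},
\[
\delta_i:=\min_{j\ne i}|x_i-x_j|,\qquad
\rho_i:=\max\{|z-x_i|\colon z\in A,\ |z-x_i|=\dist(z,\omega_N)\}.
\]
The \emph{separation distance}, \emph{mesh norm} and \emph{mesh ratio} of $\omega_N$ are then
\[
\delta(\omega_N):=\min_i\delta_i,\qquad \rho(\omega_N,A):=\max_i\rho_i,\qquad
\gamma(\omega_N,A):=\rho(\omega_N,A)/\delta(\omega_N).
\]
A family of configurations is \emph{quasi-uniform} if $\gamma$ is bounded on it. We call it \emph{locally quasi-uniform} if $\max_i\rho_i/\delta_i$ is bounded. Writing $B(x,r)$ for the closed ball, the Voronoi cell of $x_i$ lies between $A\cap B(x_i,\delta_i/2)$ and $B(x_i,\rho_i)$, so the second property says that all cells are uniformly round. The first property is the usual hypothesis in global radial basis function interpolation. The second is its natural counterpart for methods that use one small group of neighboring nodes at a time.

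For $s>d$ and a symmetric $C^2$ weight $w\colon A\times A\to(0,\infty)$, the \emph{$(s,w)$-energy} of $\omega_N$ is
\begin{equation}
E_s^w(\omega_N):=\sum_{i\neq j}\frac{w(x_i,x_j)}{|x_i-x_j|^s}.
\end{equation}
Hardin, Saff and Whitehouse \cite{HSW} proved, in the much wider setting of regular metric spaces, that the global minimizers of $E_s^w$ are quasi-uniform. Since the weight can be chosen to produce a prescribed limit density \cite{BHS08}, their theorem has become a basis for node generation \cite{BHS14,VMFF}.

No practical method is known for finding global minimizers when $N$ is large, and experiments on the sphere indicate that local minima are exponentially numerous \cite{CGS,EH}. We say that $\omega_N$ is \emph{$(s,w)$-stable} if the gradient of $E_s^w$ on $A^N$ vanishes at $\omega_N$ and its Hessian there is positive semidefinite. Every local minimizer is stable. The argument of \cite{HSW} moves one point to an arbitrary place in $A$, so it does not apply to stable configurations.

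This paper settles whether stability is enough for quasi-uniformity. It is always enough locally (Theorem~\ref{local}), and it is not enough globally, even for the unweighted energy on a flat torus (Theorem~\ref{counter}).

\section{Main Results}

We begin with an estimate showing that the energy of a stable configuration in one ball controls its energy everywhere. Fix a number $t$ with
\begin{equation}\label{trange}
s<t<\frac{s(s+1)}{d}-1 .
\end{equation}
Such numbers exist precisely because $s>d$.

\begin{theorem}\label{growth}
There is a constant $C_1=C_1(A,w,s,t)$ such that every $(s,w)$-stable configuration satisfies
\begin{equation}\label{growtheq}
\sum_{i=1}^N\delta_i^{-s}\Big(1+\frac{|x_i-z|}{R}\Big)^{-t-2}\le
C_1\Big(R^{-s}+\sum_{x_i\in B(z,R)}\delta_i^{-s}\Big)
\end{equation}
for all $z\in A$ and $0<R\le\diam(A)$.
\end{theorem}

Applied to an empty ball, this gives our first main result.

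\begin{theorem}\label{local}
Let $s>d$. There is a constant $C_2=C_2(A,w,s)$ such that every $(s,w)$-stable configuration of $N\ge2$ points satisfies
\[
\rho_i\le C_2\,\delta_i\qquad(1\le i\le N).
\]
More generally, there is $c=c(A,w,s,t)>0$ such that, if $z\in A$ and $h:=\dist(z,\omega_N)>0$, then
\begin{equation}\label{stencil}
\delta_i\ge c\,h\,\big(1+|x_i-z|/h\big)^{-(t+2)/s}\qquad(1\le i\le N).
\end{equation}
\end{theorem}

Thus near a hole of radius $h$ the points are separated on the scale $h$. The theorem covers the weights $w(x,y)=(\sigma(x)\sigma(y))^{-s/2d}$ used to prescribe a positive $C^2$ density $\sigma$. Connectedness cannot be dropped, since a local minimizer may leave a component empty.

The global consequences of Theorem~\ref{growth} are only polynomial.

\begin{corollary}\label{poly}
There is a constant $C_3=C_3(A,w,s,t)$ such that every $(s,w)$-stable configuration satisfies
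\[
\rho(\omega_N,A)\le C_3N^{-\frac{s+d}{d(s+t+2)}},\qquad
\gamma(\omega_N,A)\le C_3N^{\frac{t+2}{sd}}.
\]
\end{corollary}

Our second main result shows that a polynomial loss is unavoidable. Let $\zeta=\exp(\pi i/3)$, let $\Lambda=\mathbb Z+\zeta\mathbb Z\subset\mathbb C=\R^2$ be the triangular lattice, and let $\pm\xi_1,\pm\xi_2,\pm\xi_3$ be the shortest nonzero vectors of its dual. The map $\iota(z)=(\exp(2\pi i\,\xi_k\cdot z))_{k=1}^3$ embeds $\mathbb C/\Lambda$ as a smooth flat torus $\mathbb T\subset\R^6$.

\begin{theorem}\label{counter}
There are absolute constants $s_0$ and $\beta>0$ with the following property. For every $s\ge s_0$ and for infinitely many $N$, the energy $E_s^1$ on $\mathbb T$ has a local minimizer $\omega_N$ with
\[
\delta(\omega_N)\le N^{-\frac12-\frac\beta s}\qquad\text{and}\qquad
\rho(\omega_N,\mathbb T)\ge N^{-\frac12+\frac\beta s}.
\]
The kernel of the Hessian at $\omega_N$ consists only of the translations of $\mathbb T$. No weak-star limit of the normalized counting measures of the $\omega_N$ has a bounded density.
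\end{theorem}

Here $s$ is fixed while $N\to\infty$. So three basic properties of global minimizers (optimal separation, optimal covering, and the uniform limit distribution of \cite{HS}) fail together for local minimizers.

The configurations are obtained by deleting short, widely spaced rows of points from the triangular lattice and letting the rest relax. Each row changes the stress in the crystal by different amounts along and across its direction. Around one point of the torus the rows are roughly radial, and around two others they are roughly tangential. The spacing is then multiplied by a nearly constant factor, different from $1$, each time the distance to such a point is halved. The main task is to show that the crystal stays stable through arbitrarily many scales.

The constant $s_0$ comes from a compactness argument and is not explicit. We do not know whether stable configurations are quasi-uniform on spheres, or on $\mathbb T$ when $s$ is close to $2$.

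We close this section with related work and the sources of our methods. For global minimizers with $s>d$, optimal separation was proved in \cite{KS,HS,BHS08} and optimal covering in \cite{DM,HSW}. Truncated energies and external fields are treated in \cite{BHS14,HSV}, and exponents $s<d$ in \cite{HRSV}. Equilibria of inverse-square repulsion on the line are classified in \cite{F}. Cl\'ement and Steinerberger \cite{CS} construct many critical points of the Riesz energy on a flat torus. We know of no earlier bound on the shape of the cells of general stable configurations for $s>d\ge2$, and of no earlier example like Theorem~\ref{counter}.

The proof of Theorem~\ref{growth} combines the oscillating test fields behind the Legendre--Hadamard condition with a barrier argument like the one for adjoint solutions in \cite{FS}. The singularities in Theorem~\ref{counter} are discrete relatives of those of Meyers \cite{Me} and Kellogg \cite{K}. Its proof uses Maxwell's stress function, the variational description of lattice defects \cite{EOS}, hole filling \cite{W}, the compactness method of \cite{AL}, and the control of laminates by tangential derivatives and fluxes \cite{CKV}.

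\section{Proofs}

Let $\omega_N$ be stable, and let $\mu$ be the measure with mass $\delta_i^{-s}$ at $x_i$. Put $r_{ij}=|x_i-x_j|$, $e_{ij}=(x_i-x_j)/r_{ij}$ and $w_{ij}=w(x_i,x_j)$. For tangent vectors $v_i$ at $x_i$ put $v_{ij}=v_i-v_j$ and $\bar v_{ij}=|v_i|+|v_j|$. For $x,x'\in A$, the component of $x-x'$ normal to $A$ at $x$ is $O(|x-x'|^2)$. Hence differentiating the energy along geodesics gives
\begin{gather}
\Big|\sum_{i\ne j}w_{ij}r_{ij}^{-s-1}e_{ij}\cdot v_{ij}\Big|\le C\sum_{i\ne j}r_{ij}^{-s}\bar v_{ij},\label{first}\\
\sum_{i\ne j}w_{ij}\frac{(s+2)|e_{ij}\cdot v_{ij}|^2-|v_{ij}|^2}{r_{ij}^{s+2}}\ge
-C\sum_{i\ne j}\Big(\frac{|v_{ij}|\bar v_{ij}}{r_{ij}^{s+1}}+\frac{\bar v_{ij}^2}{r_{ij}^{s}}\Big).\label{second}
\end{gather}
Adding real and imaginary parts, we may use complex tangent vectors in \eqref{second}. Theorem~\ref{growth} rests on the next lemma, whose constants are independent of $\omega_N$, $z$ and $R$.

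\begin{lemma}\label{barrier}
There are $r_0,\theta\in(0,1)$ and $C$ such that the following holds. For $z\in A$ and $0<R\le r_0$ put $\ell(x)=(\theta^2R^2+|x-z|^2)^{1/2}$ and $G=\int\ell^{-t-2}d\mu$. Then for every $\eps\in(0,1/2)$,
\[
\int_{B(z,3r_0)}\ell^{-t-2}\,d\mu\le CR^{-t-2}\mu(B(z,2R))+C\eps G+C_\eps R^{-s-t-2}.
\]
\end{lemma}

\begin{proof}
Write $\ell_i=\ell(x_i)$, and let $\mathrm{Err}$ denote any quantity bounded by $C\eps G+C_\eps R^{-s-t-2}$. Call an ordered pair $(i,j)$, $i\ne j$, \emph{short} if $r_{ij}\le\eps^2\ell_i$, and \emph{long} otherwise. For a short pair $\ell_j\asymp\ell_i$. For a long pair $r_{ij}\ge c_\eps\max(\ell_i,\ell_j)$.

\emph{Step 1: packing estimates.} For fixed $i$, the points $x_j$ with $\delta_j\ge\delta_i$ are $\delta_i$-separated. Since $s>d$, the sum of $r_{ij}^{-s}$ over these $j\ne i$ is at most $C\delta_i^{-s}$. Charging each pair to the endpoint with the smaller $\delta$, we get
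\begin{equation}\label{shortsum}
\sum_{\rm short}r_{ij}^{-s}\ell_i^{-t-2}\le CG,\qquad
\sum_{{\rm short},\ x_i\in B(z,R)}r_{ij}^{-s}\ell_i^{-t-2}\le CR^{-t-2}\mu(B(z,2R)).
\end{equation}
Let $\tilde\delta_i=\min(\delta_i,\ell_i)$. The balls $B(x_i,\tilde\delta_i/3)$ are disjoint, so for each $\kappa>0$
\begin{equation}\label{pack}
\sum_i\tilde\delta_i^{\,d}\ell_i^{-d-\kappa}\le C\int_A\ell^{-d-\kappa}\,d\mathcal H_d\le CR^{-\kappa},
\end{equation}
where $\mathcal H_d$ is Hausdorff measure. Taking $\kappa=s+t+2$ gives
\begin{equation}\label{lonely}
\sum_{\delta_i>\eps^2\ell_i}\delta_i^{-s}\ell_i^{-t-2}\le C_\eps R^{-s-t-2},\qquad
\sum_i\tilde\delta_i^{-s}\ell_i^{-t-2}\le G+CR^{-s-t-2}.
\end{equation}
Next take $\kappa=s+1-d(t+1)/s$, which is positive by \eqref{trange}. By H\"older's inequality,
\[
\sum_i\ell_i^{-s-1}\le\Big(\sum_i\tilde\delta_i^{-s}\ell_i^{-t-2}\Big)^{\frac d{s+d}}
\Big(\sum_i\tilde\delta_i^{\,d}\ell_i^{-d-\kappa}\Big)^{\frac s{s+d}}.
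\]
Since $t>s$ and $\ell\ge\theta R$, it follows that
\begin{align*}
\Sigma:=\sum_{i,j}\max(\ell_i,\ell_j)^{-s-1}\min(\ell_i,\ell_j)^{-t-1}
&\le CR^{s-t}\Big(\sum_i\ell_i^{-s-1}\Big)^2\\
&\le CR^{-s-t-2}\big(1+R^{s+t+2}G\big)^{\frac{2d}{s+d}}.
\end{align*}
The last exponent is less than $1$, so Young's inequality gives $C_\eps\Sigma=\mathrm{Err}$.

\emph{Step 2: first variation.} Let $\nu$ be the gradient of $\ell$ on $A$. Let $\chi$ be a smooth nonincreasing function of $|x-z|$, equal to $1$ up to $3r_0$ and to $0$ beyond $4r_0$. Define
\[
\langle f\rangle:=\sum_{\rm short}w_{ij}r_{ij}^{-s}\chi(x_i)^2\ell_i^{-t-2}f_{ij}.
\]
Apply \eqref{first} to the field $X=-\chi^2\ell^{-t-1}\nu$, whose derivatives of order $k\le2$ are $O(\ell^{-t-1-k})$. For a unit tangent vector $e$ we have $\ell\,\nabla^2\ell(e,e)=1-(e\cdot\nu)^2+O(|x-z|^2)$. Since $\nabla\chi$ is a nonpositive multiple of $\nu$, this yields
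\[
e\cdot\nabla_eX\ge\chi^2\ell^{-t-2}\big[(t+2)(e\cdot\nu)^2-1-C'r_0\big].
\]
Here and below $C'$ is independent of $r_0$ and $\theta$. For a short pair, $e_{ij}\cdot(X(x_i)-X(x_j))/r_{ij}$ equals $e\cdot\nabla_eX(x_i)+O(\eps\ell_i^{-t-2})$ for a unit tangent vector $e=e_{ij}+O(\eps)$. The long pairs contribute at most $C_\eps\Sigma$ to either side of \eqref{first}. Since $|X|\le5r_0\chi^2\ell^{-t-2}$, we obtain from \eqref{shortsum} that
\begin{equation}\label{I}
\big\langle(t+2)(e_{ij}\cdot\nu(x_i))^2-1-C'r_0\big\rangle\le\mathrm{Err}.
\end{equation}

\emph{Step 3: second variation.} Define $\Psi\colon A\to\R^{p+2}$ by $\Psi=(\log\ell,\,(x-z)/\ell,\,\theta R/\ell)$. For a short pair,
\[
|\Psi(x_i)-\Psi(x_j)|^2=\log^2\frac{\ell_i}{\ell_j}+\frac{r_{ij}^2-(\ell_i-\ell_j)^2}{\ell_i\ell_j}
=(1+O(\eps))\frac{r_{ij}^2}{\ell_i^2}.
\]
Let $Y=\chi\ell^{-t/2}\nu$. For each coordinate $\Psi_k$ apply \eqref{second} to the field $v=\eps Y\exp(\sqrt{-1}\,\Psi_k/\eps)$. For a short pair we have, up to a factor of modulus one,
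\[
v_{ij}=\big(\Psi_k(x_i)-\Psi_k(x_j)\big)Y(x_i)+O\big(\eps r_{ij}\ell_i^{-t/2-1}\big),
\]
and also $\bar v_{ij}\le C\eps\ell_i^{-t/2}$. The long pairs again contribute at most $C_\eps\Sigma$. Summing over $k$ gives
\begin{equation}\label{II}
\big\langle|\nu(x_i)|^2-(s+2)(e_{ij}\cdot\nu(x_i))^2\big\rangle\le\mathrm{Err}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{I} and \eqref{II},
\[
\Big\langle\frac{t+2}{s+2}\,|\nu(x_i)|^2-1-C'r_0\Big\rangle\le\mathrm{Err}.
\]
For $R\le|x-z|\le4r_0$ we have $|\nu|^2\ge(1-C'r_0)/(1+\theta^2)$. As $t>s$, we can fix $r_0$ and $\theta$ so that the expression in brackets exceeds a positive constant there and is at least $-2$ everywhere. By \eqref{shortsum}, $\langle1\rangle\le CR^{-t-2}\mu(B(z,2R))+\mathrm{Err}$. Each point with $\delta_i\le\eps^2\ell_i$ forms a short pair with its nearest neighbor, and the other points are covered by \eqref{lonely}.
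\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Take $R=r_0$ in Lemma~\ref{barrier}. For $|z-z'|\le r_0$ it gives
\[
\mu(B(z',2r_0))\le C\mu(B(z,2r_0))+C\eps\mu(A)+C_\eps .
\]
Since $A$ is compact and connected, any two of its points are joined by a bounded number of such steps. Covering $A$ by finitely many balls and choosing $\eps$ small, we get
\begin{equation}\label{macro}
\mu(A)\le C\mu(B(z,2r_0))+C\qquad(z\in A).
\end{equation}
This proves \eqref{growtheq} for radii at least $2r_0$. For $R\le r_0$, \eqref{macro} shows that $G\le C\int_{B(z,3r_0)}\ell^{-t-2}d\mu+C$. We may therefore absorb the term $C\eps G$ in Lemma~\ref{barrier}, and we obtain \eqref{growtheq} for the radius $2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local} and Corollary~\ref{poly}]
With $R=h/2$ the ball in \eqref{growtheq} is empty, so
\begin{equation}\label{empty}
\sum_i\delta_i^{-s}(1+|x_i-z|/h)^{-t-2}\le Ch^{-s}.
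\end{equation}
This gives \eqref{stencil}. Taking $z$ with $|z-x_i|=h=\rho_i$ gives $\rho_i\le C_2\delta_i$.

Now take $z$ with $h=\rho:=\rho(\omega_N,A)$. Then \eqref{empty} implies $\sum_i\delta_i^{-s}\le C\rho^{-s-t-2}$. The left side is at least $cN^{1+s/d}$, because $\sum_i\delta_i^d\le C$; this bounds $\rho$. It is also at least $\delta(\omega_N)^{-s}$, so $\gamma\le C\rho^{-(t+2)/s}$. It remains to use $\rho\ge cN^{-1/d}$.
\end{proof}

We turn to Theorem~\ref{counter}, and first fix notation on the lattice. Points of $\Lambda$ are \emph{sites}. A \emph{bond} is a pair $e=(x,x+\he)$ with $\he\in\{1,\zeta^2,\zeta^4\}$. For $u\colon\Lambda\to\R^2$ put
\[
Du(e)=u(x+\he)-u(x),\qquad a_e(u)=\he\cdot Du(e).
\]
We identify $u$ with its piecewise affine interpolant. By $\|\cdot\|_U$ we mean the $\ell^2$ norm over the sites or bond midpoints in $U$. A vector field $S$ on bonds changes sign when a bond is reversed. It is \emph{balanced} (in a region) if $\sum_eS_e\cdot D\varphi(e)=0$ for all $\varphi$ of finite support (in that region). The field $\he$ is balanced.

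A \emph{row} is the image of $\mathcal V_0=\{2k\colon k\in\mathbb Z,\ |k|\le M\}$ under an isometry of $\Lambda$. The set $\mathcal V$ of \emph{vacancies} will be a union of rows whose mutual distances are much larger than $M$. A \emph{spoke} is a bond with an endpoint in $\mathcal V$, and $\sum'$ denotes a sum over the other bonds. For $q\in[0,1]$ let $q_e=q$ on spokes and $q_e=1$ otherwise.

Call $u$ \emph{admissible} if its value at each vacancy is the mean of its six neighboring values. Let $\PP$ be the orthogonal projection on bond fields that subtracts, on the six outward spokes of each vacancy, the mean of the field over them. Then $\PP\he=\he$, and $\PP D\varphi=D\tilde\varphi$, where $\tilde\varphi$ is the admissible function equal to $\varphi$ off $\mathcal V$. Hence $\PP S$ is balanced if and only if $\sum S_e\cdot D\varphi(e)=0$ for all admissible $\varphi$ of finite support.

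All cutoff functions $\chi$ below have finite support, take values in $[0,1]$, and are constant within distance $1$ of each row. Multiplication by $\chi$ thus preserves admissibility. When $\chi$ or $|v-c|$ is evaluated on a bond, we take the larger of its two endpoint values. Constants may depend on $M$.

\begin{lemma}\label{korn}
{\rm(a)} If $u$ is admissible and $Du\in\ell^2$, then $\|Du\|^2\le C\sum' a_e(u)^2$.

{\rm(b)} Let $\mathcal V$, an admissible $u$, and a weight $W>0$ on sites be $n\Lambda$-periodic. Extend $W$ to be constant on Voronoi cells, and evaluate it on a bond at the initial site. Then, over a period, $\sum W|Du|^2\le C\sum'Wa_e(u)^2$, where $C$ depends only on $M$ and the Muckenhoupt $A_2$ constant of $W$.

{\rm(c)} Let $0\le b_e\le C$, with $b_e\ge1/C$ off the spokes. Suppose that near the support of $\chi$ the function $v$ is admissible and $\PP(b_ea_e(v)\he+h_e)$ is balanced. Then for every $c\in\R^2$,
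\[
\|\chi Dv\|\le C\big\|\,|v-c|\,D\chi\big\|+C\|\chi h\|.
\]
\end{lemma}

\begin{proof}
Suppose that $a_e(u)=0$ for all non-spokes within distance $3$ of a row. The triangles surrounding the segment spanned by the row form an edge-connected ring, so $u$ is an infinitesimal rigid motion on this ring. Each nonvacant site of the segment is joined to the ring by two nonparallel bonds, and so follows the same motion. By admissibility the vacancies do too. Thus $a_e(u)=0$ on the spokes. By linear algebra, the values $a_e(u)$ on the spokes of a row are therefore always bounded by those on nearby non-spokes.

On a triangle, the three numbers $a_e(u)$ determine the symmetric part of $\nabla u$. So (a) follows from Korn's inequality in $\R^2$. For compactly supported fields, $\nabla u$ is obtained from its symmetric part by second order Riesz transforms. These are bounded on $L^2(W)$, with a bound depending only on the $A_2$ constant \cite{CF}. Cutting off a periodic $u$ over a growing number of periods gives (b).

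For (c), assume $c=0$ and test with $\chi^2v$. For $e=(x,x')$ we have
\[
a_e(v)\,a_e(\chi^2v)=a_e(\chi v)^2-(D\chi)^2\,(\he\cdot v(x))(\he\cdot v(x')).
\]
Also $|D(\chi^2v)|\le\chi(|D(\chi v)|+|v||D\chi|)$ and $\chi|Dv|\le|D(\chi v)|+|v||D\chi|$. Now apply (a) to $\chi v$ and use the Cauchy--Schwarz inequality.
\end{proof}

A bond of length $1+a/s$ has energy close to $\exp(-a)$ when $s$ is large. The next lemma treats a single row in this limit. Put
\[
\pi^q_e(u)=q_e\exp(-a_e(u))-1+a_e(u).
\]

\begin{lemma}\label{row}
Let $\mathcal V=\mathcal V_0$. For each $q\in[0,1]$, the sum $\sum_e\pi_e^q(u)$ has a minimizer $u^q$ among admissible $u$ with $Du\in\ell^2$, unique up to constants. The field $\PP\big((q_e\exp(-a_e(u^q))-1)\he\big)$ is balanced, and $\sup_q\|Du^q\|<\infty$.

Let $P_1$ be the sum of $\pi^0_e(u^0)$ over the horizontal bonds, and $P_2$ its sum over the bonds of either oblique direction. If $M$ is large, then $P_1\ne P_2$.
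\end{lemma}

\begin{proof}
For a scalar function $\psi$ of finite support and a bond $e=(x,x')$, put $\psi^\#_e=\psi(z)+\psi(z')-\psi(x)-\psi(x')$, where $z,z'$ are the common neighbors of $x$ and $x'$. Then
\begin{equation}\label{wheel}
\sum_e\psi^\#_e\,a_e(u)=0\qquad\text{for all }u.
\end{equation}
Indeed, for the indicator of a site this says that $a_e(u)$ has the same sum over the six sides of a unit hexagon as over its six radii, which follows from $\zeta+\bar\zeta=1$.

Take $g=1+(1-q)(\mathbf 1_{\mathcal V_0})^\#$. Then $g=q$ on spokes, $1\le g\le3$ elsewhere, and $g=1$ off a finite set. By \eqref{wheel}, $\sum\pi^q_e=\sum(q_e\exp(-a_e)-1+g_ea_e)$. The spoke terms on the right are at least $-1$. The other terms are bounded below, tend to infinity with $|a_e|$, and are at least $c\min(a_e^2,|a_e|)$ where $g_e=1$. Hence $\sum\pi_e^q(u)\le0$, which holds for $u=0$, implies $\sum'a_e(u)^2\le C$ uniformly in $q$. The first assertions now follow from Lemma~\ref{korn}(a), Fatou's lemma and strict convexity. By uniqueness and reflection, the two oblique directions give the same sum.

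To bound $P_1+2P_2$ from above, use the vertical displacement $-\frac{2\log2}{\sqrt3}\,\eta(x)\operatorname{sgn}(\operatorname{Im}x)$. Here $\eta=1$ within distance $2$ of $[-2M,2M]$, $\eta=0$ beyond distance $\sqrt M$, and $|\nabla\eta|\le C/\sqrt M$. Along the row there are, per vacancy, two horizontal spokes with $a_e=0$, and four oblique spokes and four oblique non-spokes with $a_e=-\log2$. All remaining bonds contribute $O(\sqrt M)$. Thus
\begin{equation}\label{upper}
P_1+2P_2\le-(2+8\log2)(2M+1)+O(\sqrt M).
\end{equation}

For a lower bound fix $f>1$, and let $f_e=f$ on horizontal bonds and $f_e=1$ otherwise. Let $\psi=\mathbf 1_{\mathcal V_0}+\psi_0$, where $\psi_0$ is supported on the real axis, equals $(f-1)/2$ for $|x|\le2M+1$, and then decreases to $0$ in $O(f)$ steps of size at most $1/2$. Then $g_e=f_e+\psi_e^\#$ vanishes on the spokes and is positive elsewhere. Using \eqref{wheel} and minimizing each term over $a_e$, we get
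\[
fP_1+2P_2\ge-\sum_e\big(g_e\log(g_e/f_e)-g_e+f_e\big).
\]
Apart from $O(f)$ bonds at the ends of the row, the bonds with $g_e\ne f_e$ are, per vacancy, the six spokes, four oblique bonds with $g_e=2$, and four horizontal bonds with $g_e=(3f\pm1)/2$. Therefore
\begin{equation}\label{lower}
fP_1+2P_2\ge-\big(6f\log\tfrac32+C\big)(2M+1)-C_f,
\end{equation}
where $C$ is absolute and $C_f$ is independent of $M$. Suppose $P_1=P_2$ for arbitrarily large $M$. Letting $M\to\infty$ and then $f\to\infty$ in \eqref{upper} and \eqref{lower} gives $(2+8\log2)/3\le6\log\frac32$. This is false, since the left side exceeds $2.51$ and the right side is less than $2.44$.
\end{proof}

Fix such an $M$, and put $K=1+20\sup_q\|Du^q\|^2$.

We now place the rows. Let $L$ be a large even integer, $\tau_*=L(1+\zeta)$, and $n=3mL$ with $m\in\mathbb N$. Let $\Gamma$ be the group generated by the translations $n\Lambda$ and the twelve symmetries of $\Lambda$ fixing $0$. The $\Gamma$-images of the rhombus with vertices $0,m\tau_*,n,m\bar\tau_*$ tile the plane; we call them \emph{sectors}. Divide each sector into $m^2$ congruent rhombi of side $\sqrt3L$, called \emph{cells}. At the center of each cell put a row parallel to the long diagonal. This defines a $\Gamma$-invariant set $\mathcal V$.

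Let $J$ be the set of vertices of sectors. At a point of $n\Lambda$ six acute corners meet, and at the other points of $J$ three obtuse corners meet. Each point of $J$ is fixed by a reflection in $\Gamma$ and by a rotation of order $3$ in $\Gamma$. Put $R(x)=L+\dist(x,J)$.

Next we lift the energy to the plane. Let $\eta$ be smooth, supported in $|z|<0.7$, invariant under the twelve symmetries, and such that its $\Lambda$-translates sum to $1$. Let $V(z)=\eta(z)(c_0|\iota(z)-\iota(0)|)^{-s}$, where $c_0\iota$ is a local isometry, and let $V_n(z)=n^{-s}V(z/n)$. Then
\begin{equation}\label{Vn}
|\nabla^k(V_n(z)-|z|^{-s})|\le C_sn^{-1}|z|^{1-s-k}\qquad(k=1,2,\ z\ne0).
\end{equation}
A \emph{deformation} is an admissible map $y\colon\Lambda\to\R^2$ with $y(x)-x$ periodic under $n\Lambda$. It is \emph{symmetric} if it commutes with $\Gamma$. Give the vacancies the charge $q_x=q$ and the other sites the charge $q_x=1$, and define on deformations
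\[
\mathcal E_q(y)=\sum_{x\in\Lambda/n\Lambda}\ \sum_{x'\ne x}q_xq_{x'}V_n(y(x')-y(x)).
\]
The identity is a critical point of $\mathcal E_1$. Up to a constant factor, $\mathcal E_0(y)$ is the energy $E_s^1$ of
\begin{equation}\label{config}
\omega_N=\{\iota(y(x)/n)\colon x\in\Lambda\setminus\mathcal V\},\qquad N=n^2-3m^2(2M+1).
\end{equation}

We shall follow a critical point from $q=1$ to $q=0$, keeping it locally close to a dilation. For $\lambda>0$ put $u^\lambda(x)=s(y(x)/\lambda-x)$, and let
\[
Q(y)=\max_{x\in\Lambda}\ \inf_{\lambda>0}\ \max_{x'\in\Lambda\cap B(x,R(x)/2)}\|Du^\lambda\|^2_{B(x',L)} .
\]
If $Q(y)\le K$, let $\lambda_x$ attain the infimum at $x$, chosen periodically in $x$. This is the local spacing. We say that $\lambda$ is \emph{adapted} to $x$ if $|\log(\lambda/\lambda_x)|\le H/(sL)$ for a fixed $H$, on which constants may depend. From now on we assume that
\begin{equation}\label{regime}
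L\text{ is large},\qquad s\ge L^3,\qquad n\ge n_0(s),
\end{equation}
where $n_0(s)\ge s^2$ is so large that $C_sn^{-1/2}\le1/s$. The constants $C$ do not depend on $L,s,n,q$.

\begin{lemma}\label{basic}
Let $y$ be a deformation with $Q(y)\le K$.

{\rm(a)} With $|x-x'|$ measured modulo $n\Lambda$,
\begin{equation}\label{slow}
\Big|\log\frac{\lambda_x}{\lambda_{x'}}\Big|\le\frac C{sL}\log\Big(2+\frac{|x-x'|}{\min(R(x),R(x'))}\Big).
\end{equation}
Moreover $\lambda_x\asymp1$ when $R(x)\asymp n$, and always $cn^{-1/2}\le\lambda_x\le Cn^{1/2}$.

{\rm(b)} The map $y$ is injective, and the Hessian of $\mathcal E_q$ at $y$ is positive on all nonconstant periodic admissible variations.

{\rm(c)} Suppose that $y$ is critical for $\mathcal E_q$, let $\lambda>0$, and write $u=u^\lambda$. There is a balanced field
\[
S=\PP\big((q_e\exp(-a_e(u))-1)\he+\mathcal R_e\big)
\]
with the following properties at each site $x$ to which $\lambda$ is adapted. In $B(x,L)$ we have $|\mathcal R_e|\le C/s$ and
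\begin{equation}\label{linear}
S_e=-a_e(u)\he+\Pi_e,\qquad \|Du\|_{B(x,L)}+\sum_{e\in B(x,L)}|\Pi_e|\le C.
\end{equation}
If $R=R(x)\ge1000L$, there is a side vector $\tau$ of a cell such that $v=u(\cdot+\tau)-u$ satisfies, for a constant $\alpha>0$,
\begin{equation}\label{morrey}
\|Dv\|_{B(x,r)}+\|S_{\cdot+\tau}-S\|_{B(x,r)}\le C\big((r/R)^\alpha+r^{-3}\big)\qquad(L\le r\le R/1000).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $|x-x'|\le R(x)/2$. Some bond of $B(x',L)$ has both $|Du^{\lambda_x}|$ and $|Du^{\lambda_{x'}}|$ at most $C/L$, so $|\log(\lambda_x/\lambda_{x'})|\le C/(sL)$. For general $x,x'$, move each away from the nearest point of $J$ until $R\ge c|x-x'|$, and then join them. This takes the logarithmic number of steps shown in \eqref{slow}.

On the bonds at $x$ we have $Dy=\lambda_x(\he+O(1/s))$. If $R(x_0)\asymp n$, then \eqref{slow} puts $\lambda_x/\lambda_{x_0}$ between $c(R(x)/n)^{1/2}$ and $C(n/R(x))^{1/2}$. Summing $Dy$ along $[0,n]$ gives $\lambda_{x_0}\asymp1$, and the last assertion follows.

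(b) Join each pair of sites by a shortest lattice path, chosen compatibly with translations. Every step of the path from $x'$ to $x''$ makes an angle at most $\pi/3$ with $x''-x'$. Project on this direction and use \eqref{slow}. If $r=|x''-x'|\ge\sqrt3$ and $\lambda$ is adapted to some site of the path, we get
\begin{equation}\label{chord}
|y(x'')-y(x')|\ge(1-C/s)(2+r)^{-C/s}\lambda r\ge\lambda r^{0.9}.
\end{equation}
So $y$ is injective. Put $F=-s^{-1}\lambda^{s+1}\nabla V_n$. By \eqref{Vn}, \eqref{regime} and (a),
\begin{equation}\label{tail}
|F(z)|+s^{-1}\lambda|\nabla F(z)|\le Cr^{-0.9s}\qquad(|z|\ge\lambda r^{0.9}).
\end{equation}
For each vector $x''-x'$, at most $2r$ of the paths contain a given bond.

Let $W_x=\lambda_x^{-s-2}$, and let $v$ be a periodic admissible variation. The Hessian of $|z|^{-s}$ is $s|z|^{-s-2}((s+2)z\otimes z/|z|^2-I)$, and $Dy(e)$ has direction $\he+O(1/s)$. By \eqref{tail}, the pairs that are not bonds contribute $O(\sum W|Dv|^2)$. Hence
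\[
\nabla^2\mathcal E_q(y)[v,v]\ge cs^2{\sum}'Wa_e(v)^2-Cs\sum W|Dv|^2 .
\]
By \eqref{slow}, the mean of $W_x/W_{x'}$ over $x,x'$ in a ball of radius $r$ is at most $C$ times the mean of $(2+\min(r,n)/R(x))^{1/2}$, which is bounded. So the $A_2$ constant of $W$ is bounded, and Lemma~\ref{korn}(b) proves (b).

(c) Let $\sigma_e$ be the sum of $q_{x'}q_{x''}F(y(x'')-y(x'))$ over the pairs whose path, run from $x'$ to $x''$, traverses $e$ positively. Criticality says that $S=\PP(\sigma-\he)$ is balanced. Put $\mathcal R_e=\sigma_e-q_e\exp(-a_e(u))\he$.

If $\lambda$ is adapted to $x$, then $\|Du\|_{B(x',L)}\le C$ for all $x'\in B(x,R(x)/2)$; in particular $Du$ is bounded there. As a function of $Du(e)$, the difference $F(Dy(e))-\exp(-a_e(u))\he$ has $C^1$ norm $O(1/s)$ on bounded sets. With \eqref{tail} this gives $|\mathcal R_e|\le C/s$. Off the boundedly many spokes near $x$ we have $|\Pi_e|\le C(a_e(u)^2+1/s)$, which proves \eqref{linear}.

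Now let $R\ge1000L$ and write $B_r=B(x,r)$. The ball $B_{R/10}$ meets at most one of the segments that separate sectors. Choose a side vector $\tau$ of a cell meeting this ball, parallel to that segment if there is one. Then $\mathcal V$ is $\tau$-periodic in $B_{R/10}$. Therefore, in $B_{R/40}$,
\[
S_e-S_{e+\tau}=\PP(b_ea_e(v)\he+h_e),\qquad h_e=\mathcal R_e-\mathcal R_{e+\tau},
\]
with $b_e$ as in Lemma~\ref{korn}(c). Let $2\le l\le R/40$. Use the gradient bound in \eqref{tail} for the pairs at distance at most $l$, and the bound on $F$ for the others. This gives
\begin{equation}\label{hbound}
|h_e|\le\frac Cs\Big(\sum_{|e'-e|\le l}\frac{|Dv(e')|}{(1+|e'-e|)^4}+l^{-4}\Big).
\end{equation}

First take $l=R/40$ and a cutoff between $B_{R/100}$ and $B_{R/50}$. Since $\chi(e)\le\chi(e')+C|e-e'|/R$, we have
\[
\|\chi h\|\le Cs^{-1}\big(\|\chi Dv\|+R^{-1}\|Dv\|_{B_{R/15}}+1\big).
\]
Also $\|Du\|_{B_{R/10}}\le CR/L$, and hence $\|v\|_{B_{R/15}}+\|Dv\|_{B_{R/15}}\le CR$. So Lemma~\ref{korn}(c) shows that $\mathcal D(r):=\|Dv\|^2_{B_r}$ satisfies $\mathcal D(R/100)\le C$.

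Next, for $L\le r\le R/1000$, take $l=r$ and a cutoff between $B_{2r}$ and $B_{4r}$. Lemma~\ref{korn}(c) and Poincar\'e's inequality on an annulus give
\[
\mathcal D(r)\le C\big(\mathcal D(10r)-\mathcal D(r)\big)+Cs^{-2}\big(\mathcal D(10r)+r^{-6}\big).
\]
Thus $\mathcal D(r)\le\vartheta\mathcal D(10r)+Cr^{-6}$ with a constant $\vartheta<1$. Iteration gives \eqref{morrey} for $Dv$, and \eqref{hbound} then gives it for $S$.
\end{proof}

The next lemma is the key to the continuation. It says that no shear accumulates across scales: every cell relaxes as if its row were alone in a dilated lattice. For a cell $T$, let $u_T^q$ be the solution $u^q$ moved by an isometry to the row of $T$. Let
\[
Z(x)=\{x'\colon|x'-x|\le10R(x),\ R(x')\ge R(x)/10\}.
\]

\begin{lemma}\label{compact}
Consider a sequence of parameters satisfying \eqref{regime} with $L\to\infty$ and $q\to q_*$, symmetric critical points $y$ of $\mathcal E_q$ with $Q(y)\le K$, and sites $x$. Along a subsequence there are numbers $\lambda$ adapted to $x$ such that
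\[
\max_{T\cap Z(x)\neq\emptyset}\|Du^\lambda-Du_T^{q_*}\|_T\to0 .
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely. For a $2\times2$ matrix $G$ put
\[
\CC G=\sum_{\he}(\he\cdot G\he)\,\he\otimes\he=\tfrac38\big((\operatorname{tr}G)I+G+G^T\big).
\]
Suppose that $r\ge L$, that $\Omega$ is open, and that $\lambda$ is adapted to all sites of $x'+r\Omega$. By \eqref{linear}, $L\nabla u^\lambda(x'+r\,\cdot)$ is bounded in $L^2_{\rm loc}(\Omega)$, while the local means of $L|\Pi|$ are $O(1/L)$. Testing the balance of $S$ with smooth functions shows that each weak limit $G$ is a gradient and solves the Lam\'e system $\dv\CC G=0$.

\emph{Step 1: the scale $R=R(x)$.} Let $j\in J$ be nearest to $x$. The sets $(J-j)/R$ converge to a discrete set $J_\infty$. Off $J_\infty$, the matrices $L\nabla u^{\lambda_x}(j+RX)$ converge weakly to a solution $G(X)$. By \eqref{slow}, the local root mean square of $G$ grows at most like $\log(2+|X|+1/\dist(X,J_\infty))$. So
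\[
\int_{|X|\le r}|G|^2\le Cr^2\log^2r\qquad(r\ge2).
\]
Points have zero capacity, so $G$ is a gradient and a solution in the whole plane. By the interior estimates for the Lam\'e system it is constant. By the symmetry of $y$ about $j$, it commutes with a rotation of order $3$ and with a reflection. Hence $G=bI$ with $b$ real and bounded.

Put $\lambda=\lambda_x(1+b/(sL))$ and $u=u^\lambda$. Then
\begin{equation}\label{weakzero}
L\nabla u(j+R\,\cdot)\rightharpoonup0\qquad\text{in }L^2_{\rm loc}(\R^2\setminus J_\infty).
\end{equation}

\emph{Step 2: the scale $L$.} Let $T$ be any sequence of cells meeting $Z(x)$, with centers $x'$. We claim that $L\nabla u(x'+L\,\cdot)\rightharpoonup0$ in $L^2_{\rm loc}(\R^2)$. If $R/L$ is bounded, this follows from \eqref{weakzero}. Suppose $R/L\to\infty$. A weak limit is then an entire solution with uniformly bounded mean square on unit balls, and so is a constant matrix $G$.

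Take $\tau$ and $v$ from \eqref{morrey} at $x'$; we may assume that $\tau_0=\tau/L$ is fixed. As $S$ is balanced, there is a function $\Psi$, constant on each triangle, whose jump from the right to the left of each bond $e$ is $S_e$. The function $\Phi=\Psi(\cdot+\tau)-\Psi$ has jumps $S_{e+\tau}-S_e$. Apply \eqref{morrey} and Poincar\'e's inequality on dyadic balls. For both $v$ and $\Phi$, the means over $B(x',L)$ and over $B(x',\eps R)$ differ by at most $C\eps^\alpha+o(1)$.

Now $v(z)=\int_0^1\nabla u(z+\theta\tau)\tau\,d\theta$, and $\Phi(z)$ is the signed sum of $S_e$ over the bonds crossing $[z,z+\tau]$. The points $z$ for which this segment crosses $e$ fill a parallelogram of area $|\he\cdot\tau^\perp|$. So the means of $v$ and $\Phi$ are weighted means of $L\nabla u\,\tau_0$ and of $L(\he\cdot\tau_0^\perp)S_e$, up to constant factors. Over $B(x',\eps R)$ both tend to $0$, by \eqref{linear} and \eqref{weakzero}. Over $B(x',L)$ they tend to $G\tau_0$ and to a nonzero multiple of $(\CC G)\tau_0^\perp$. Letting $\eps\to0$, we find that both of these vectors vanish. Hence $G=g\otimes\tau_0^\perp$ for some vector $g$, and
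\[
0=g\cdot(\CC G)\tau_0^\perp=\sum_{\he}(\he\cdot g)^2(\he\cdot\tau_0^\perp)^2 .
\]
At least two of the numbers $\he\cdot\tau_0^\perp$ are nonzero, so $g=0$. This proves the claim.

\emph{Step 3: the lattice scale.} The $L/2$-neighborhood $T'$ of $T$ contains only one row. By Step 2 and Rellich's theorem, $L^{-1}\|u-c\|_{T'}\to0$ for suitable constants $c$. Subtract from $S$ the balanced field of $u_T^{q_*}$ given by Lemma~\ref{row}. Then Lemma~\ref{korn}(c) applies in $T'$ to $u-u_T^{q_*}$, with $\|h\|_{T'}\le C(L/s+|q-q_*|)$. Take a cutoff equal to $1$ on $T$ and supported in $T'$, with $|D\chi|\le C/L$. Using Poincar\'e's inequality for $u_T^{q_*}$ on an annulus, we get
\[
\|Du-Du_T^{q_*}\|_T\le C\|Du^{q_*}\|_{\{|z|\ge L/2\}}+o(1)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
\emph{Existence.} For large $L$, every symmetric critical point with $Q\le K$ has $Q<K$. Otherwise there is a sequence with $L\to\infty$ and $Q(y)=K$, attained at sites $x$. The balls $B(x',L)$ in the definition of $Q$ lie in $Z(x)$, and each meets at most $20$ cells. Lemma~\ref{compact} then gives $K\le20\|Du^{q_*}\|^2$, contrary to the choice of $K$.

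Consider the set of $q\in[0,1]$ for which $\mathcal E_q$ has a symmetric critical point with $Q\le K$. It contains $1$. It is closed, since the symmetric deformations with $Q\le K$ form a compact set by Lemma~\ref{basic}(a). It is open by the preceding paragraph, Lemma~\ref{basic}(b), and the implicit function theorem in the class of symmetric deformations. Here we use that $Q$ is upper semicontinuous, that no nonzero constant variation is symmetric, and that a critical point within the symmetric class is critical because $\mathcal E_q$ is $\Gamma$-invariant.

So there is such a critical point $y$ for $q=0$. By Lemma~\ref{basic}(b), the Hessian of $E_s^1$ at the configuration \eqref{config} is positive definite modulo translations. The energy is translation invariant, so $\omega_N$ is a local minimizer.

\emph{Drift of the spacing.} Move the origin to a point $j\in J$. Fix a smooth radial function $\phi\ge0$ supported in $1<|z|<2$ with integral $1$. Put $\phi_r=r^{-2}\phi(\cdot/r)$ and
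\[
\Theta(r)=\frac12\int\phi_r\dv y\qquad(L^2\le r\le n/50).
\]
Then $\Theta(r)\asymp\lambda_x$ for $r\le|x|\le2r$. We claim that, as $L\to\infty$,
\begin{equation}\label{drift}
sL^2\log\frac{\Theta(r)}{\Theta(2r)}\to\kappa_j
\end{equation}
uniformly in $s$, $n$ and $L^2\le r\le n/100$. Here $\kappa_j\neq0$, and its sign is opposite at the two kinds of points of $J$.

It suffices to prove this along a subsequence of any given sequence. Take $\lambda$ from Lemma~\ref{compact} for a site $x$ with $r\le|x|\le2r$, and put $u=u^\lambda$. The set $Z(x)$ contains the annulus $r\le|z|\le4r$. Let $\varphi=f(|z|)z/|z|$ be the radial field with $\dv\varphi=\phi_r-\phi_{2r}$ supported in this annulus. Then $|\nabla^k\varphi|\le Cr^{-1-k}$, and $I_0=\int_0^\infty f$ is positive and independent of $r$.

We insert \eqref{linear} in the identity $\sum S_e\cdot D\varphi(e)=0$. Replacing differences of $\varphi$ by derivatives, or sums by integrals, costs $O(1/(rL))=o(L^{-2})$. Since $\nabla\varphi$ is symmetric, integration by parts gives
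\[
\sum_ea_e(u)\,a_e(\varphi)=\frac2{\sqrt3}\int\CC\nabla u:\nabla\varphi+o(L^{-2})
=\frac2{\sqrt3}\cdot\frac98\int\dv u\,\dv\varphi+o(L^{-2}).
\]
As $q=0$, we have $\Pi_e=\pi_e^0(u)\he+O(1/s)$. By Lemma~\ref{compact}, uniformly over the cells $T$ meeting the annulus,
\[
\sum_{e\in T}\Pi_e\otimes\he=\tfrac32P_2I+(P_1-P_2)\,\mathbf t\otimes\mathbf t+o(1),
\]
where $\mathbf t$ is a unit vector along the row of $T$. A cell has area $3\sqrt3L^2/2$, and $\int\dv\varphi=0$. Therefore
\begin{equation}\label{virial}
\int\dv u\,\dv\varphi=\frac{8(P_1-P_2)}{27L^2}\int\mathbf t\cdot(\nabla\varphi)\mathbf t+o(L^{-2}).
\end{equation}

Let $\psi$ be the angle between $\mathbf t$ and the radial direction. Then $\mathbf t\cdot(\nabla\varphi)\mathbf t=\frac12\dv\varphi+\frac12(f'-f/|z|)\cos2\psi$. In polar coordinates, the integral on the right of \eqref{virial} is thus $-I_0\int_0^{2\pi}\cos2\psi\,d\theta$.

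Where six sectors meet, $\mathbf t$ is parallel to the bisector of each corner, and $\int\cos2\psi\,d\theta=3\sqrt3$. Where three meet, $\mathbf t$ is perpendicular to the bisector, and the integral is $-3\sqrt3/2$. Finally,
\[
\Theta(r)-\Theta(2r)=\frac\lambda{2s}\int\dv u\,\dv\varphi,\qquad \Theta(2r)=\lambda(1+O(1/s)).
\]
Since $P_1\neq P_2$, this proves \eqref{drift}.

\emph{Conclusion.} Fix $L$ so large that the existence argument applies and the left side of \eqref{drift} is always within $|\kappa_j|/2$ of $\kappa_j$. Put $s_0=L^3$ and $\kappa=\min_j|\kappa_j|/(2sL^2)$. We have $\Theta(r)\asymp1$ for $r\asymp n$. Summing \eqref{drift} over dyadic radii gives, for $L^2\le r\le n/100$,
\[
\Theta(r)\le C(r/n)^\kappa\ \text{ at one point of }J,\qquad
\Theta(r)\ge c(n/r)^\kappa\ \text{ at another}.
\]

Take $r=L^2$, and recall that the chordal and flat distances on $\mathbb T$ are comparable. Near the first point there are neighboring points of $\omega_N$ at distance at most $Cn^{-1-\kappa}$. Near the second there is a site $x$ with $\lambda_x\ge cn^\kappa$. By \eqref{chord}, all other points $y(x')$ are at least $\lambda_x/2$ away from $y(x)$. A point at distance $\lambda_x/4$ from $y(x)$ thus shows that $\rho(\omega_N,\mathbb T)\ge cn^{-1+\kappa}$. Since $N\asymp n^2$, the stated bounds hold for all large $m$ with $\beta=s\kappa/4$, which does not depend on $s$.

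Lastly, fix a small $\eps>0$. For large $n$, we have $\lambda_x\le C\eps^\kappa$ at all sites within distance $\eps n$ of the first point. So a ball of $\mathbb T$ with fixed center and radius $C\eps^{1+\kappa}$ contains at least $c\eps^2N$ points of $\omega_N$. As $\eps$ is arbitrary, no limit measure has a bounded density.
\end{proof}

\end{document}
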